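\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\U}{\mathbin{\mathbf U}}\newcommand{\Si}{\mathbin{\mathbf S}}
\newcommand{\F}{\mathbf F}\newcommand{\G}{\mathbf G}
\newcommand{\mun}{\mathbin{\triangleright}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bk}[2]{\langle #1,#2\rangle}
\newcommand{\gR}{\mathrel{\mathcal R}}\newcommand{\gL}{\mathrel{\mathcal L}}
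\newcommand{\gJ}{\mathrel{\mathcal J}}
\newcommand{\hit}{\mathit{hit}}
\newcommand{\qee}{\hfill$\triangle$}

\title{Which Specifications Have a Probability?\\
The Measurability of Temporal Logic in Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how measurable the events defined by temporal logics on continuous signals are. A formula of metric temporal logic with $d$ nested operators defines an event at level $\lfloor d/2\rfloor$ of the hierarchy of $C$-sets, and this bound is optimal for every $d$. In particular, two nested operators can define a non-Borel event. For formulas without time bounds we prove that it is decidable whether the event is Borel. With value freezing, measurability itself is lost: there is an STL$^*$ formula for which ZFC, if consistent, does not decide whether standard Brownian motion satisfies it with a well-defined probability.
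\end{abstract}

\section{Introduction}

Metric temporal logic (MTL) \cite{Koy} and signal temporal logic (STL), its version for real-valued signals \cite{MN}, are standard languages for requirements on continuous systems. If the system is stochastic, verification and control are concerned with the probability that a trajectory meets the requirement. This number exists only if the satisfying trajectories form a measurable set. In discrete time that is automatic, because temporal operators are countable unions and intersections. In continuous time, a single until quantifies twice over uncountably many instants.

Ikeda, Yamagata and Kihara \cite{IYK} observed that earlier work had used these probabilities without justification. They proved by capacity theory that future MTL formulas define measurable events on \emph{complete} probability spaces. Lindemann et al.\ \cite{LJMP} work instead with Borel measurability on path space, and for this purpose restrict STL to bounded formulas with a non-strict, matching until. The difference matters: a Borel event is measurable for every process on every probability space, and its probability is a Borel function of the law of the process. These works leave open whether completion is necessary, how complicated the events can be, which formulas are Borel, and whether measurability survives in more expressive logics.

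In this paper we give the following answers for continuous signals.

\paragraph{Exact Complexity.}
Completion is necessary, even for bounded formulas with the matching until. Formulas of depth $d$ define events at level $\lfloor d/2\rfloor$ of Selivanovskii's hierarchy of $C$-sets, and in general at no lower level (Theorem~\ref{thm:level}). So the first non-Borel events appear at depth two, and every two further operators add exactly one level.

\paragraph{Decidability.}
It is decidable whether a formula without time bounds, or a first-order sentence about the order of time, defines a Borel event (Theorem~\ref{thm:decide}). There is only one obstruction, and it can be read off a finite semigroup.

\paragraph{Independence.}
Freezing the current \emph{time} preserves universal measurability (Corollary~\ref{cor:fo}). Freezing the current \emph{value}, as in STL$^*$ \cite{BDSV,BVSF}, does not provably do so. Whether one fixed formula has a probability under one-dimensional Brownian motion is independent of ZFC (Theorem~\ref{thm:bm}).

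\paragraph{Structure of the Paper.}
Section~\ref{sec:prelim} fixes notation and gives a first non-Borel formula. Section~\ref{sec:level} proves the bounds on the level. Section~\ref{sec:decide} develops the decision procedure, and Section~\ref{sec:freeze} treats value freezing. Section~\ref{sec:disc} discusses related work and the limits of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Borel Sets and $C$-Sets}

Let $\B$ be the Borel $\sigma$-algebra of $\R$. For a class $\cS$ of sets, $\A\cS$ consists of the sets $\bigcup_{\beta\in\N^\N}\bigcap_m B_{\beta|m}$ with all $B_s\in\cS$. For a $\sigma$-algebra $\cS$, let $\cS^+$ be the $\sigma$-algebra generated by $\A\cS$. On a Polish space, let $\C_0$ be the Borel sets and $\C_{n+1}=\C_n^+$. These are the finite levels of the hierarchy of $C$-sets \cite{Sel}. The class $\A\C_0$ consists of the analytic sets, and Borel preimages preserve each level. We use the following classical facts \cite{Kec}, \cite[\S6.10]{Bog}.
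\begin{itemize}
\item[(F1)] $\A\A\cS=\A\cS$, and $\A\cS$ is closed under countable unions and intersections. Every $C$-set is universally measurable, that is, measurable for the completion of every Borel probability measure.
\item[(F2)] If $\cS$ is a $\sigma$-algebra on $\Omega$, the projection to $\Omega$ of a set in $\A(\cS\otimes\B)$ lies in $\A\cS$.
\item[(F3)] (Arsenin--Kunugui.) If $Z$ is a standard Borel space, a Borel subset of $Z\times\R$ with $\sigma$-compact sections has a Borel projection to $Z$.
\item[(F4)] (Suslin.) If finitely many analytic sets partition a Borel set, they are Borel.
\item[(F5)] A tree on $\N$ is well-founded iff the Kleene--Brouwer order well-orders it. Neither the well-founded trees nor the well-ordered subsets of $\Q$ form a Borel set.
\end{itemize}

\subsection{Metric Temporal Logic}

A \emph{signal} is a continuous map $x\colon[0,\infty)\to\R^m$. Signals form a Polish space under locally uniform convergence. Formulas are given by
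\[\varphi::= f>0\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\U_I\varphi\mid\varphi\Si_I\varphi,\]
where $f\colon\R^m\to\R$ is continuous and $I\subseteq(0,\infty)$ is an interval, possibly a singleton. The atom $f>0$ holds at time $t$ if $f(x(t))>0$. The formula $\varphi\U_I\psi$ holds at $t$ if $\psi$ holds at some $t'\in t+I$ and $\varphi$ holds throughout $(t,t')$. The operator $\Si_I$ is its mirror image. We omit $I$ if $I=(0,\infty)$, and call a formula \emph{untimed} if it uses no other interval.

The \emph{depth} of a formula is its nesting depth of temporal operators. Its \emph{event} $\sem\varphi$ is the set of signals satisfying it at time $0$. The non-strict, matching until is
\[\varphi\mun\psi:=\varphi\wedge(\psi\vee\varphi\U(\varphi\wedge\psi)),\]
and we put $\F\varphi:=\mathbf{tt}\mun\varphi$ and $\G\varphi:=\neg\F\neg\varphi$. The other usual variants of until are also definable without increasing the depth.

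Let $C\subseteq[0,1]$ be the ternary Cantor set. Index its gaps by $\Q$ in an order-preserving way, and choose disjoint nondegenerate compact intervals $L_q<M_q<R_q$ inside the open gap $q$.

\begin{example}\label{ex:wo}
For scalar signals consider the formula of depth two
\[\G\big((x\ge0\mun x>0)\vee(x\le0\mun x<0)\big).\]
Let $h_q$ be the tent function of height one on $M_q$. For $X\subseteq\Q$ put $x_X(t)=\operatorname{dist}(t,C)\,(1-2\sum_{q\in X}h_q(t))$. The map $X\mapsto x_X$ is continuous. The disjunction fails at $t$ exactly when the intervals $M_q$ with $q\in X$ accumulate at $t$ from the right. So $x_X$ satisfies the formula iff $X$ is well-ordered, and by (F5) the event is not Borel. The argument is unchanged if all operators get the time bound $1$. \qee
\end{example}

\section{Two Operators per Level}\label{sec:level}

\begin{theorem}\label{thm:level}
\begin{itemize}
\item[(a)] If $\varphi$ has depth $d$, then $\sem\varphi\in\C_{\lfloor d/2\rfloor}$.
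\item[(b)] For every $n\ge1$ there is a formula $\varphi_n$ of depth $2n$, with $\mun$ as its only temporal operator, such that $\sem{\varphi_n}\notin\C_{n-1}$. This remains true on smooth signals and with all operators bounded by $1$.
\end{itemize}
\end{theorem}

\subsection{The upper bound}

We evaluate an operator relative to advice about its arguments. The advice says in which rational intervals they hold somewhere. Each round of advice costs at most one level, and we show that every second round is free.

Let $\Omega$ be the space of signals and $\cS$ a $\sigma$-algebra on $\Omega$. The \emph{truth set} $|\varphi|\subseteq\Omega\times\R$ consists of the pairs $(x,t)$ such that $x$ satisfies $\varphi$ at $t$. For $H\subseteq\Omega\times\R$ and rationals $p<q$, let $\hit(H,p,q)$ be the set of $x$ whose section $H_x$ meets $(p,q)$. Call $H$ \emph{$\cS$-visible} if $H\in\cS\otimes\B$ and all these sets lie in $\cS$.

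An interval is the union of its open subintervals with rational ends and at most two endpoints. So, for visible $H$, whether $H_x$ meets an interval is a jointly measurable function of $x$ and the interval. In particular, the infimum and supremum of $H_x$ within an interval are measurable. The next lemma is the reaching-time argument of \cite{IYK}.

\begin{lemma}\label{lem:reach}
If $|\neg\varphi|$ and $|\psi|$ are $\cS$-visible, then $|\varphi\U_I\psi|$ and $|\varphi\Si_I\psi|$ lie in $\cS\otimes\B$.
\end{lemma}
\begin{proof}
The function $\eta(x,t)=\inf\{s>t:(x,s)\in|\neg\varphi|\}$ is measurable, and $\varphi\U_I\psi$ holds at $t$ iff $|\psi|_x$ meets $(t+I)\cap(t,\eta(x,t)]$. The case of $\Si_I$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:free}
If all formulas of depth at most $j$ have truth sets in $\cS\otimes\B$, then all formulas of depth at most $j+1$ have $\cS^+$-visible truth sets.
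\end{lemma}
\begin{proof}
Put $\cT=\cS^+$ and $\mathcal H=(\cT\otimes\B)\cap\A(\cS\otimes\B)$. By (F1) and (F2), $\mathcal H$ is closed under finite intersections and its members are $\cT$-visible. A \emph{strip} is a set defined by finitely many strict or weak comparisons of $t$ with $\cT$-measurable functions $\Omega\to[-\infty,\infty]$. The sections of a strip are intervals, so a strip intersected with a $\cT$-visible set is $\cT$-visible.

Let $\mathcal E$ be the class of countable unions of intersections of a strip with a member of $\mathcal H$. Its members are $\cT$-visible. The sets that lie in $\mathcal E$ together with their complement form a Boolean algebra $\mathcal E^\pm$, which contains $\cS\otimes\B$ and all strips. By symmetry it suffices to show $|\varphi\U_I\psi|\in\mathcal E^\pm$ whenever $\varphi,\psi$ have depth at most $j$.

Let $\eta$ be as in Lemma~\ref{lem:reach}. The until is false on the set
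\[Z=\{\eta(x,t)=t\}=\bigcap_{n\ge1}\ \bigcup_{p<q}\hit(|\neg\varphi|,p,q)\times\{t: t<p,\ q<t+1/n\}.\]
The advice occurs only positively here, so $Z\in\mathcal H$. For rational $r$ let $a_r(x)=\sup\{s\le r:(x,s)\in|\neg\varphi|\}$ and $b_r(x)=\eta(x,r)$. The strips $W_r=\{a_r\le t<r\}$ cover the complement of $Z$, and $\eta=b_r$ on $W_r$. Put
\[N=|\psi|\cap\{t\le b_r\},\qquad V_r=\{(x,t):N_x\text{ meets }t+I\}.\]
Then the until holds on $\bigcup_r(W_r\cap V_r)$ and fails on $Z\cup\bigcup_r(W_r\setminus V_r)$. It remains to prove $V_r\in\mathcal E^\pm$.

We may assume that $I$ is a singleton or open. If $I=\{c\}$, then $V_r$ is the intersection of a translate of $|\psi|$ with the strip $\{t\le b_r-c\}$. Let $I=(c,d)$. Since $N$ is $\cT$-visible, $V_r$ is the union of the strips $\hit(N,p,q)\times\{t:t+c\le p,\ q\le t+d\}$. Its complement is the union, over rational $p$, of the strips defined by
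\[t+c<p<t+d,\qquad \sup(N_x\cap(-\infty,p])\le t+c,\qquad \inf(N_x\cap[p,\infty))\ge t+d.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}(a)]
Truth sets of depth $0$ are $F_\sigma$. Intervals are $\sigma$-compact, so these sets are $\C_0$-visible. By Lemma~\ref{lem:reach}, truth sets of depth at most $1$ lie in $\C_0\otimes\B$. If those of depth at most $2n+1$ lie in $\C_n\otimes\B$, then by Lemmas~\ref{lem:free} and~\ref{lem:reach} those of depth at most $2n+3$ lie in $\C_{n+1}\otimes\B$. Take the section at $t=0$.
\end{proof}

The proof applies equally to the time domain $\R$. Over this domain, every formula of $\mathrm{FO}(<,+\Q)$, the monadic first-order logic of order with rational shifts, is equivalent to an MTL formula on arbitrary labellings \cite{HOW}. This logic subsumes the time-freezing logic TPTL with rational constants. We can extend a signal constantly to negative times and add a coordinate for $t$ to relativize to $t\ge0$. Hence:

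\begin{corollary}\label{cor:fo}
Every event defined in $\mathrm{FO}(<,+\Q)$ or TPTL lies in some $\C_n$, and so is universally measurable.
\end{corollary}

\subsection{The lower bound}

We iterate Example~\ref{ex:wo}. Given $X\subseteq\Q^n$, call $\sigma\in\Q^n$ \emph{active} if $\sigma\in X$. Call a shorter sequence $\sigma$ active if $\{q:\sigma q\text{ is active}\}$ is well-ordered. Let $\mathit{Act}_n$ be the set of $X$ for which the empty sequence $\epsilon$ is active.

\begin{lemma}\label{lem:act}
$\mathit{Act}_n\notin\C_{n-1}$ for every $n\ge1$.
\end{lemma}
\begin{proof}
In $2^\N$, let $\D_0$ be the clopen sets, and let $\D_{n+1}$ be the complements of the sets in $\A\C_n$. We have $\A\D_n=\A\C_n$. For $n=0$ both classes are the analytic sets. For $n>0$ we have $\C_{n-1}\subseteq\D_n\subseteq\C_n$. So $\A\D_n$ contains the generators of $\C_n$ and their complements, and (F1) gives the equality.

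We show by induction that every set in $\D_n$ is a continuous preimage of $\mathit{Act}_n$. This is clear for $n=0$. Write the complement of $D\in\D_{n+1}$ as $\bigcup_\beta\bigcap_mB_{\beta|m}$ with $B_s\in\D_n$. Since $\D_n$ is closed under finite intersections, we may assume that $B_s$ decreases as $s$ is extended. Then $z\in D$ iff the tree $T(z)=\{s:z\in B_s\}$ is well-founded.

Let $\iota$ embed the Kleene--Brouwer order into $\Q$, and let $f_s$ reduce $B_s$ to $\mathit{Act}_n$. Define $X(z)\subseteq\Q^{n+1}$ by giving it the section $f_s(z)$ at $\iota(s)$, and a fixed section outside $\mathit{Act}_n$ at all other rationals. The active rationals form $\iota(T(z))$. By (F5), $z\in D$ iff $X(z)\in\mathit{Act}_{n+1}$.

Finally we diagonalize. A continuous map $2^\N\to2^{\Q^n}$ is given by countably many clopen sets. So these maps can be listed as $(g_z)_{z\in2^\N}$ with $g_z(z')$ Borel in $(z,z')$. If $\mathit{Act}_n\in\C_{n-1}$, then $\{z:g_z(z)\notin\mathit{Act}_n\}\in\C_{n-1}\subseteq\D_n$. This set equals $g_c^{-1}(\mathit{Act}_n)$ for some $c$, which is contradictory at $z=c$.
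\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}(b)]
Put $M_\epsilon=[0,1]$. Let $C_\sigma,L_{\sigma q},M_{\sigma q},R_{\sigma q}$ be the images of $C,L_q,M_q,R_q$ under the increasing affine map from $[0,1]$ onto $M_\sigma$. Given $X\subseteq\Q^n$, interpret propositions as follows.
\begin{itemize}
\item $k_i$ holds on the closed nowhere dense set $\bigcup_{|\sigma|\le i}C_\sigma$.
\item $l_i$ and $r_i$ hold on the interiors of the $L_\sigma$ and the $R_\sigma$, respectively, with $|\sigma|=i$. As an exception, $l_n$ holds only for $\sigma\in X$.
\end{itemize}
Every open set has the form $\{y>0\}$ for a smooth $y\ge0$, so one coordinate per proposition gives a smooth signal $x_X$. The coordinate for $l_n$ is $\sum_{\sigma\in X}y_\sigma$, for fixed bumps $y_\sigma$ whose derivatives of each order have summable norms. Thus $X\mapsto x_X$ is continuous. Define
\[\alpha_n=l_n,\qquad\beta_i=k_i\wedge\neg(\neg\alpha_{i+1}\mun\neg k_i),\qquad\alpha_i=l_i\wedge(\neg\beta_i\mun r_i),\qquad\varphi_n=\F\beta_0 .\]
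The depth of $\varphi_n$ is $2n$. We claim, by downward induction on $i$, that for $|\sigma|=i$:
\begin{itemize}
\item $\beta_i$ holds somewhere in $C_\sigma$ iff $\sigma$ is inactive (for $i<n$);
\item $\alpha_i$ holds on the interior of $L_\sigma$ if $\sigma$ is active, and nowhere in it otherwise (for $i>0$).
\end{itemize}
For $\alpha_n$ this holds by definition. Since $\neg k_i$ is dense, $\beta_i$ holds at $t\in C_\sigma$ iff $\alpha_{i+1}$ holds arbitrarily soon after $t$. This means that the intervals $L_{\sigma q}$ with $\sigma q$ active accumulate at $t$ from the right. Such a $t$ exists iff $\sigma$ is inactive. Next, after $L_\sigma$ the proposition $r_i$ first holds in $R_\sigma$, and the points satisfying $k_i$ on the way form $C_\sigma$. This proves the claim for $\alpha_i$.

So $x_X\in\sem{\varphi_n}$ iff $X\notin\mathit{Act}_n$, and Lemma~\ref{lem:act} applies. No until in this argument needs to look further ahead than one time unit.
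\end{proof}

\section{Deciding Borel Measurability}\label{sec:decide}

\begin{theorem}\label{thm:decide}
Given an untimed formula, or a sentence of $\mathrm{FO}(<)$, over the atoms $x_1>0,\dots,x_m>0$, it is decidable whether its event is Borel.
\end{theorem}

Composing signals with $(f_1,\dots,f_m)$ shows that the event is Borel iff it is Borel for every choice of atoms $f_i>0$.

Example~\ref{ex:wo} suggests what to look for. Its formula tolerates a pattern that accumulates from the left, but not one that accumulates from both sides, and this lets it test well-foundedness. We prove that this situation and its mirror image are the only obstructions. Section~\ref{ssec:words} states the criterion and Section~\ref{ssec:hard} proves it necessary. Sections~\ref{ssec:cantor} and~\ref{ssec:local} prepare the converse, which is proved in Section~\ref{ssec:final}.

\subsection{Words and critical pairs}\label{ssec:words}

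Fix a finite alphabet $\Sigma$. A \emph{word} is a map $w\colon[s,t)\to\Sigma$ in which every letter occupies an $F_\sigma$ set. We identify order-isomorphic words and write $w[r,r')$ for factors. Besides concatenation we use $u^\omega=uuu\cdots$ and $\bk au=a\cdots uuu$, which is the letter $a$ followed by a backward infinite sequence of copies of $u$.

A \emph{Borel family} $(w_z)_{z\in Z}$ is a Borel map $Z\times[0,1)\to\Sigma$, with $Z$ standard Borel, whose sections are words. A set of words is \emph{tame} if $\{z:w_z\text{ belongs to it}\}$ is Borel for every Borel family. A sentence is tame if its set of models is.

\begin{lemma}\label{lem:tame}
Let $\Sigma=2^{\{1,\dots,m\}}$, and let $\psi$ be the first-order sentence saying that $\varphi$ holds and that every atom holds on a relatively open set. Then $\sem\varphi$ is Borel iff $\psi$ is tame.
\end{lemma}
\begin{proof}
Identify $[0,\infty)$ with $[0,1)$. The words induced by signals form a Borel family in which all atoms hold on open sets. This gives one direction. Conversely, given a Borel family, let $x_z(t)_i$ be the minimum of $1$ and the distance from $t$ to $\{s:i\notin w_z(s)\}$. By (F3), $z\mapsto x_z$ is Borel. Now $w_z\models\psi$ iff $x_z\in\sem\varphi$ and $x_z$ induces $w_z$. The last condition is Borel by (F3), because the two words differ on an $F_\sigma$ set.
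\end{proof}

Let $\tau_0(w)$ be the first letter of $w$, and let $\tau_{k+1}(w)=\{(\tau_k(u),\tau_k(v)):w=uv\}$. Thus the \emph{type} $\tau_k(w)$ records the first letter and the rank-$k$ first-order theory of the rest. We use the standard consequences of Ehrenfeucht--Fra\"iss\'e games \cite{Ros}. There are finitely many types for each $k$, and they decide all sentences of rank $k$. They are preserved when any family of disjoint factors is replaced by words of the same types. Finally, $\tau_k(u^n)=\tau_k(u^{n+1})$ for large $n$.

Fix a sentence $\psi$. A \emph{context} $c$ is a word with a family of disjoint open subintervals, its holes. The word $c[u]$ is obtained by filling every hole with a copy of $u$ without its first point. Put $u\sim v$ if $u$ and $v$ have the same first letter and $c[u]\models\psi\Leftrightarrow c[v]\models\psi$ for all $c$.

If $k$ is the rank of $\psi$, words with equal $\tau_k$ are equivalent. Moreover, $\sim$ is preserved when disjoint factors are replaced by equivalent words. To see this inside any context, group the replacements by the pair of types involved and perform the finitely many groups one after the other. Hence the classes form a finite aperiodic semigroup $S$, on which $e^\omega$, $\bk ae$ and arbitrary infinite products of these two shapes are well defined. We also write $w[r,r')$ for the class of this factor.

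\begin{definition}
Let $e\in S$ be idempotent. A letter $a$ is \emph{safe} for $e$ if $e^\omega\bk ae=e$. The pair $(e,a)$ is \emph{critical} if $a$ is not safe for $e$, and yet
\begin{itemize}
\item[(i)] $e^\omega y=e$ for some $y\in S$ with first letter $a$, or
\item[(ii)] $y\bk ae=e$ for some $y\in S$.
\end{itemize}
\end{definition}

\begin{example}
Let $\psi$ say that no point is a limit from the right of points labelled $a$. The models of $\psi$ that start with $a$ and contain another $a$ form an idempotent class $e$. We have $e^\omega e=e$, while $e^\omega\bk ae$ violates $\psi$. So $(e,a)$ is critical. \qee
\end{example}

\begin{theorem}\label{thm:crit}
A sentence is tame iff it has no critical pair.
\end{theorem}

We recall Green's relations \cite{Pin}. An element $x$ is a \emph{factor} of $y$ if $y\in S^1xS^1$. We write $x\gJ y$ if each is a factor of the other, $x\gR y$ if $xS^1=yS^1$, and $x\gL y$ if $S^1x=S^1y$. Left multiplication preserves $\gR$, and right multiplication preserves $\gL$. The following hold in every finite aperiodic semigroup.
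\begin{itemize}
\item[(G1)] $x\gJ xy$ implies $x\gR xy$, and $x\gJ yx$ implies $x\gL yx$. Hence, if $xy$, $y$ and $yz$ lie in one $\gJ$-class, so does $xyz$.
\item[(G2)] $x\gR y$ and $x\gL y$ together imply $x=y$. Hence, if $e$ is idempotent and $eze$ is a factor of $e$, then $eze=e$.
\item[(G3)] Idempotents $e\gJ f$ can be written as $e=pq$ and $f=qp$. In $S$ this gives $e^\omega\gL f^\omega$ and $\bk ae\gR\bk af$.
\end{itemize}

\subsection{A critical pair tests well-foundedness}\label{ssec:hard}

\begin{lemma}\label{lem:hard}
If $\psi$ has a critical pair $(e,a)$, then $\psi$ is not tame.
\end{lemma}
\begin{proof}
Finitely many contexts and the first letter separate all classes, and applying a context to a Borel family gives a Borel family. So if $\psi$ were tame, the class $e$ would be tame.

Choose nondegenerate compact intervals $I_s$ for $s\in\N^{<\N}$, with $I_\epsilon=[0,1]$ and with $I_{s0}<I_{s1}<\cdots$ disjoint and inside the middle third of $I_s$. For a nonempty tree $T$, let $K_T$ be the closure of the set of endpoints of the $I_s$ with $s\in T$. These endpoints are the isolated points of $K_T$. Every other point is either the supremum of infinitely many children of a node, and then is a limit only from the left, or is the two-sided limit along a branch.

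Assume (i), and replace $y$ by $ye$. Define $w_T$ by labelling the limit points of $K_T$ with $a$. For each gap $(t,t')$ of $K_T$, fill $[t,t')$ with a fixed word of class $y$ if $t$ is a limit point, and with a fixed word of class $e$ otherwise. This is a Borel family.

If $T$ is well-founded, then $K_T$ is well-ordered. Transfinite induction, using $ee=e$ and $e^\omega y=e$, gives $w_T[s,t)=e$ for all isolated $s<t$. So $w_T$ has class $e$.

Now let $T$ have a branch, and suppose that $w_T$ has class $e$. For isolated $s<t$, the factor $w_T[s,t)$ lies in $eSe$ and so equals $e$ by (G2). Cutting $w_T$ at the endpoints along the branch shows that its class is $e^\omega\bk ae\ne e$, a contradiction. Thus $w_T$ has class $e$ iff $T$ is well-founded, and $e$ is not tame by (F5).

In case (ii), reflect $K_T$ and fill a gap with $ey$ if its right end is a limit point, and with $e$ otherwise. The same argument applies.
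\end{proof}

\subsection{Cantor products}\label{ssec:cantor}

Let $\Gamma\subseteq S$ be a nonempty set of classes with first letter $a$. A word on $[s,t)$ is a \emph{Cantor product over $(a,\Gamma)$} if there is a perfect nowhere dense set $K\subseteq[s,t]$ containing $s$ and $t$ such that:
\begin{itemize}
\item all points of $K\setminus\{t\}$ are labelled $a$;
\item the factors on the half-open gaps of $K$ have classes in $\Gamma$;
\item every member of $\Gamma$ occurs between any two gaps.
\end{itemize}
By back-and-forth and replacement, all these words have the same class $\mathit{Sh}_a(\Gamma)$.

\begin{lemma}\label{lem:cantor}
Suppose that $u=uu=u^\omega=\bk au=ugu$ for all $g\in\Gamma$, and that $u$ is a factor of some $g_0\in\Gamma$. Then $\mathit{Sh}_a(\Gamma)=u$.
\end{lemma}
\begin{proof}
Choose possibly empty words $x,y$ with $g_0=xuy$, and words $G_1,\dots,G_m$ representing the other members of $\Gamma$. For a word $V$ of class $u$, call $xVy,G_1,\dots,G_m$ the \emph{fillers}. Let $F(V)$ be the Cantor product whose gaps are exact copies of the fillers, and put
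\[W(V)=V\,(xVy)\,V\,G_1V\cdots G_mV,\qquad H(V)=\bk a{W(V)}\,W(V)^\omega.\]
Take $V_0$ of class $u$ and let $V_{n+1}=H(V_n)$. All $V_n$ have class $u$, and all $F(V_n)$ have class $\mathit{Sh}_a(\Gamma)$. It suffices to show that for every $k$ there is a type $v$ with $\tau_k(V_n)=\tau_k(F(V_n))=v$ for all large $n$.

For $k=0$ take $v=a$. Assume the claim for $k$ and all $n\ge N$, and compute with $\tau_k$-types. The word $Z=F(V_n)$ is isomorphic to $ZZ$, $Z^\omega$, $\bk aZ$ and $ZGZ$ for every filler $G$. So $v$ satisfies the corresponding equations, and $W(V_n)$ has type $v$. From $vxvyv=v$ and (G2) we also get $vxv=v=vyv$.

Let $n>N$, and consider the ways of cutting $F(V_n)$ or $H(V_n)$ in two. First take a cut strictly inside one of the displayed copies of $V_n$, splitting it as $V'V''$. Since $V_n=H(V_{n-1})$, the word $V'$ has a prefix of type $v$, and $V''$ has a suffix of type $v$. The part before the copy has type $v$, $vx$ or $vG$ for a filler $G$, and each of these gives $v$ when multiplied on the right by $v$. The part after the copy behaves symmetrically. So the cut yields the pair $(\tau_k(V'),\tau_k(V''))$. In both words, these cuts therefore yield exactly $\tau_{k+1}(V_n)$.

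The other cuts yield, in both words, the pair $(v,v)$ and the pairs $(vG',G''v)$. Here $G'G''$ ranges over the splittings of fillers that do not cut inside $V_n$, empty parts being allowed. This set $E$ of pairs does not depend on $n$. Hence
\[\tau_{k+1}(V_{n+1})=\tau_{k+1}(F(V_n))=\tau_{k+1}(V_n)\cup E\qquad(n>N),\]
which proves the claim for $k+1$ and $n\ge N+2$.
\end{proof}

\subsection{A local test}\label{ssec:local}

Fix a $\gJ$-class $J$. An element is \emph{good} if it is a factor of the elements of $J$, and \emph{high} if it is good but not in $J$. Both properties pass to factors.

Let $w$ be a word on $[0,1)$. A point $t<1$ is \emph{right-singular} if for every $t'>t$ some $w[r,r')$ with $t<r<r'<t'$ is not high. \emph{Left-singular} points $t\in(0,1]$ are defined symmetrically. Let $P$ be the set of points that are singular on at least one side. A limit from the right of points of $P$ is right-singular, and likewise on the left, so $P$ is closed. A \emph{gap} of $P$ is a component of $(0,1)\setminus P$.

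If $J$ contains an idempotent, fix one and call it $e$. Let $\lambda_t=e^\omega$ if $t$ is left-singular, and $\rho_t=\bk{w(t)}e$ if $t$ is right-singular. In the other cases, $\lambda_t$ and $\rho_t$ are empty.

\begin{lemma}\label{lem:sing}
\begin{itemize}
\item[(1)] If $t$ is left-singular and $w[r,r')$ is good for all $r'\in(r,t)$, then $J$ contains an idempotent and $w[r,t)\gL\lambda_t$. Dually, if $t$ is right-singular and $w[r',r)$ is good for all $r'\in(t,r)$, then $J$ contains an idempotent and $w[t,r)\gR\rho_t$.
\item[(2)] If $w[r,r')$ is good and $t\in P\cap(r,r')$, then $w[r,t)\rho_t\gR w[r,r')\gL\lambda_tw[t,r')$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By Ramsey's theorem there are $r<r_0<r_1<\cdots$ tending to $t$ such that all $w[r_i,r_j)$ equal one idempotent $f$. It is good, and it is not high because $t$ is left-singular. So $f\in J$, and $w[r,r_1)\gL f$ by (G1). Then $w[r,t)=w[r,r_1)f^\omega\gL f^\omega\gL e^\omega$ by (G3). The dual statement has the dual proof.

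(2) We prove the first relation. If $t$ is right-singular, use (1). Otherwise $t$ is left-singular, so $w[r,t)$ and $w[r,r')$ both lie in $J$, and (G1) applies.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that there is no critical pair and that $J$ contains an idempotent. Then $w$ is good iff the following conditions hold.
\begin{itemize}
\item[(C1)] $\lambda_sw[s,t)\rho_t$ is good for every gap $(s,t)$ of $P$.
\item[(C2)] Every point of $P\setminus\{1\}$ carries a letter that is safe for $e$. If $1\in P$, then $e^\omega$ is good.
\item[(C3)] Every factor of $w$ that is constant, or is a Cantor product over high classes, is good.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w$ be good. Then (C3) is immediate, and (C1) follows by applying Lemma~\ref{lem:sing}(2) at the ends of the gap. For (C2), let $t\in P\setminus\{1\}$ and $a=w(t)$. If $t$ is left-singular, then $e^\omega w[t,1)\in J$ by Lemma~\ref{lem:sing}. This element is $\gR$-equivalent to $e$ by (G1), which gives (i). If $t$ is right-singular, then $\bk ae\in J$, so $\bk ae\gL e$, which gives (ii). As there is no critical pair, $a$ is safe. If $1\in P$, then $e^\omega\gL w$.

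Conversely, assume (C1)--(C3). Passing to factors, (C1) gives
\begin{equation}\label{eq:gap}
\lambda_sw[s,t)\rho_t\text{ is good whenever }(s,t)\cap P=\emptyset,
\end{equation}
and (C2) shows that $\lambda_t\rho_t$ is good for all $t\in P$. Call $(s,t)$ \emph{fine} if $w[r,r')$ is good whenever $s<r<r'<t$.

\smallskip\noindent\textbf{Claim 1:} If $s<s'<t<t'$ and $w[s,t)$ and $w[s',t')$ are good, then so is $w[s,t')$.

If $(s',t)$ meets $P$, then $w[s',t)\in J$ and (G1) applies. Otherwise let $g$ be the greatest point of $\{s\}\cup(P\cap(s,s'])$, and $h$ the least point of $\{t'\}\cup(P\cap[t,t'))$. Let $\lambda$ be $\lambda_g$ if $g>s$, and empty otherwise. Let $\rho$ be $\rho_h$ if $h<t'$, and empty otherwise. Lemma~\ref{lem:sing}(2) gives $w[s,t)\gL\lambda w[g,t)$ and $w[s',t')\gR w[s',h)\rho$. Therefore
\[w[s,t')\gL\lambda w[g,t')\gR\lambda w[g,h)\rho,\]
and the last element is good by \eqref{eq:gap}.

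\smallskip\noindent\textbf{Claim 2:} If $(s,t)$ is fine, then $\lambda_sw[s,t)\rho_t$ is good.

By \eqref{eq:gap} we may assume that some $(r,r')$ with $s<r<r'<t$ meets $P$. Then $w[r,r')\in J$. By (G1) and symmetry it suffices to show that $\lambda_sw[s,r')$ is good. If $s$ is right-singular, this element is $\gR$-equivalent to $\lambda_s\rho_s$ by Lemma~\ref{lem:sing}(1). Otherwise $P\cap(s,r')$ has a least point $h$. Apply Lemma~\ref{lem:sing}(2) to $w[r'',r')$ for some $r''\in(s,h)$. It gives $\lambda_sw[s,r')\gR\lambda_sw[s,h)\rho_h$, which is good by \eqref{eq:gap}.

\smallskip
Let $B$ be the set of $t\in(0,1)$ for which there is no good $w[r,r')$ with $r<t<r'$. It is closed in $(0,1)$, and $B\subseteq P$ by \eqref{eq:gap}. By Claim~1 and compactness, every open interval disjoint from $B$ is fine. In view of Claim~2 for $(0,1)$, it remains to show $B=\emptyset$.

\smallskip\noindent\textbf{Claim 3:} $B$ has no isolated point.

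An isolated point $t$ lies between fine intervals $(s,t)$ and $(t,s')$. If $t$ is left-singular and $s<r<t$, then $w[r,s')\gL\lambda_tw[t,s')$ by Lemma~\ref{lem:sing}(1). This is good by Claim~2, contradicting $t\in B$. The right-singular case is symmetric.

\smallskip\noindent\textbf{Proof of $B=\emptyset$.}
Suppose otherwise. Letters occupy $F_\sigma$ sets, so by Baire's theorem there is an open interval $O$ meeting $B$ such that all points of $B\cap O$ carry the same letter $a$. This letter is safe by (C2), and $B\cap O$ contains no interval by (C3). Let $\Gamma$ be the set of classes $w[s,t)$ of the gaps $(s,t)$ of $B$ with $[s,t]\subseteq O$. Shrink $O$, keeping it meeting $B$, until $\Gamma$ is minimal. The factor between any two of these gaps is then a Cantor product over $(a,\Gamma)$. It has points of $B$ in its interior, so $\mathit{Sh}_a(\Gamma)$ is not good. By (C3), some member of $\Gamma$ is not high.

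Each of these gaps is fine, its left end is left-singular, and its right end is right-singular. By Claim~2 and (G2), $e^\omega g\bk ae=e$ for all $g\in\Gamma$. In particular all members of $\Gamma$ are good, so some $g_0\in\Gamma$ lies in $J$. Put $u=\bk ae\,e^\omega$. Since $e^\omega\bk ae=e$, we have $u\in J$ and $u=uu=u^\omega=\bk au=ugu$ for all $g\in\Gamma$. Lemma~\ref{lem:cantor} gives $\mathit{Sh}_a(\Gamma)=u$, which is good. This is a contradiction.
\end{proof}

\subsection{The criterion and the algorithm}\label{ssec:final}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
One direction is Lemma~\ref{lem:hard}. Assume that there is no critical pair. We show that every class is tame, by induction along the factor order. So fix $J$, assume that all high classes are tame, and let $(w_z)$ be a Borel family.

The factors $w_z[s,t)$ form a Borel family indexed by $(z,s,t)$. So being high is a Borel property of $(z,s,t)$, and the class of a high factor is a Borel function of $(z,s,t)$. Singularity can be tested with rational endpoints, so $\{(z,t):t\in P_z\}$ is Borel. By (F3), $z\mapsto P_z$ is a Borel map into the compact subsets of $[0,1]$, and the gaps of $P_z$ can be listed by Borel functions of $z$.

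\smallskip\noindent\textbf{Step 1:} The class $w_z[s,t)$ is a Borel function on the triples with $(s,t)\cap P_z=\emptyset$.

The product of a letter and a two-way infinite sequence of classes is a Borel function of the sequence: by Ramsey's theorem its finitely many fibres are analytic, and (F4) applies. Cutting $(s,t)$ along a fixed two-way sequence therefore handles the intervals all of whose compact subintervals are high. If $[s,t]\cap P_z=\emptyset$, then by compactness $[s,t)$ splits into finitely many such intervals. Quantifying over the cut points makes each fibre analytic, and hence Borel by (F4). A second cutting along a two-way sequence handles the general case.

\smallskip\noindent\textbf{Step 2:} If $J$ contains an idempotent, conditions (C1)--(C3) are Borel in $z$.

For (C1) use Step~1, and for (C2) use (F3). Constant factors can be looked for on rational intervals, again by (F3). Now suppose that some factor is a Cantor product over high classes and is not good. Every point of its Cantor set is approached by factors of the same class and so is singular, while its gaps contain no singular points. So this part of (C3) fails iff there are two gaps of $P_z$, a letter $a$ and a set $\Gamma$ of high classes such that $\mathit{Sh}_a(\Gamma)$ is not good, and the part of $P_z$ between the two gaps witnesses a Cantor product over $(a,\Gamma)$. There are countably many choices. For each, the condition is Borel by Step~1 and (F3).

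\smallskip\noindent\textbf{Step 3:} Every class in $J$ is tame.

Words with $P\cap(0,1)=\emptyset$ are covered by Step~1. Any other word $w$ is not high, so it lies in $J$ iff it is good. If $J$ has no idempotent, this never happens, by Lemma~\ref{lem:sing}(1). Otherwise it is a Borel condition, by Lemma~\ref{lem:local} and Step~2.

Let $w$ be such a word in $J$. By Lemma~\ref{lem:sing}, $w\gR\rho_0$ if $0\in P$, and otherwise $w\gR w[0,h)\rho_h$ with $h=\min P$. Likewise $w\gL\lambda_1$ if $1\in P$, and otherwise $w\gL\lambda_gw[g,1)$ with $g=\max P$. These elements are Borel functions of $z$ by Step~1, and by (G2) they determine the class of $w$.

Since the models of $\psi$ form a union of classes, $\psi$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
Untimed formulas translate into $\mathrm{FO}(<)$. By Lemma~\ref{lem:tame} and Theorem~\ref{thm:crit}, it suffices to compute $S$ with its operations and search for a critical pair. The monadic theory of the real order with set quantifiers restricted to $F_\sigma$ sets is decidable \cite{Rab}. List first-order descriptions of the possible $\tau_k$-types, where $k$ is the rank of $\psi$. Each of the following is a sentence of that theory.
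\begin{itemize}
\item A given type is realized by a word.
\item A given type is the product of two given types, or equals $\theta^\omega$ or $\bk a\theta$ for a given type $\theta$. Here one quantifies over a word and a countable set of cut points.
\item Two realized types with the same first letter are inequivalent. This says that there are two words, exactly one satisfying $\psi$, that agree outside an open set and carry the respective types (without the first point) on each of its components.
\end{itemize}
The answers to these finitely many questions determine $S$ and its operations.
\end{proof}

\section{Value Freezing and Brownian Motion}\label{sec:freeze}

STL$^*$ adds registers to STL \cite{BDSV,BVSF}. The formula $*_r\varphi$ stores the current value of the signal in $r$ and evaluates $\varphi$. Atoms are linear inequalities in the current and the stored values, with rational coefficients unless stated otherwise. We use scalar signals, several registers and unbounded future operators. Example~\ref{ex:one} treats one register and bounded time.

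\begin{theorem}\label{thm:bm}
Let $(B_t)$ be standard Brownian motion, with the completed Wiener measure.
\begin{itemize}
\item[(a)] For every $A\subseteq\R$ definable without parameters in $(\R,+,\cdot,\N)$ there is an STL$^*$ formula whose event agrees with $\{B_1\in A\}$ outside a null set.
\item[(b)] There is an STL$^*$ formula such that, if ZFC is consistent, ZFC neither proves nor refutes that its event is measurable.
\item[(c)] If real coefficients are allowed, all STL$^*$ events are measurable iff all projective sets of reals are Lebesgue measurable.
\end{itemize}
\end{theorem}

The idea is that a Brownian path sooner or later draws every finite staircase, and that a formula can use the staircase to count. Call a signal \emph{rich} if it has the following two properties.
\begin{itemize}
\item[(R1)] It takes every real value at arbitrarily late times.
\item[(R2)] For every $c>0$ and all nonempty open intervals $O_0,\dots,O_n\subseteq(c,\infty)$ there are arbitrarily late zeros $s$ as follows. Between $s$ and the next visit to $-1$, exactly $n+1$ excursions from $0$ reach $c$, and their successive heights lie in $O_0,\dots,O_n$.
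\end{itemize}

Brownian motion is almost surely rich. Recurrence gives (R1). For (R2) it suffices to consider rational data. From $0$, the path reaches $c$ before $-1$ with a probability strictly between $0$ and $1$. From $c$, its maximum before returning to $0$ exceeds $h\ge c$ with probability $c/h$. By the strong Markov property, a trial that starts at a zero and ends at $-1$ succeeds with positive probability. By recurrence there are infinitely many independent trials.

Let $D(p,u)$ mean that $p>0$ and $u\in\{p,2p,3p,\dots\}$.

\begin{lemma}\label{lem:div}
There is an STL$^*$ formula with free registers $p,u$ that, on every rich signal and at every time, holds iff $D(p,u)$.
\end{lemma}
\begin{proof}
Write $\mathit{in}$ for $x>-1$, and define
\begin{align*}
\mathit{mark}&:=2x>p\wedge *_h\Big(\mathit{in}\U\big(x=0\wedge(\mathit{in}\wedge x\le h)\U(x=h\wedge(\mathit{in}\wedge x\le h)\U x=-1)\big)\Big),\\
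\mathit{next}(v)&:=\mathit{in}\U(\mathit{mark}\wedge|x-v|<\delta),\\
\mathit{step}&:=\mathit{mark}\to\big(|x-p|<\delta\vee *_r\,\mathit{next}(r-p)\big),\\
\mathit{chain}&:=\mathit{next}(u)\wedge\big((\mathit{in}\wedge\mathit{step})\U x=-1\big).
\end{align*}
The formula is $p>0\wedge\G *_\delta(0<2\delta<p\to\F\,\mathit{chain})$. By (R1), $\delta$ ranges over all of $(0,p/2)$.

Suppose that $\mathit{chain}$ holds at $s$, and let $\tau$ be the next visit to $-1$. Following $\mathit{next}$ gives marked times in $(s,\tau)$ with values $h_1,h_2,\dots$ such that $|h_1-u|<\delta$ and $|h_{i+1}-h_i+p|<\delta$. The sequence continues until some $h_n$ is within $\delta$ of $p$. All values exceed $p/2$, and they drop by more than $p/2$ in each step. So the sequence stops with $n<2u/p+1$, and $|u-np|<(n+1)\delta$. If this happens for arbitrarily small $\delta$, then $D(p,u)$.

Conversely, let $u=np$ and $0<\delta<p/2$. Apply (R2) with $c=p/2$, and with $O_k$ the interval of radius $\delta/2$ around $(n+1-k)p$. We obtain $s$, the next visit $\tau$ to $-1$, and heights $h_0>\dots>h_n$. A time $t\in(s,\tau)$ is marked iff $x(t)>p/2$ and $x(t)$ is the maximum of $x$ on $[t',\tau]$ for some zero $t'\in(t,\tau)$. So every marked time has some value $h_k$ and precedes excursion $k$. Moreover, for $k<n$, excursion $k$ contains a time with value $h_{k+1}$, and that time is marked. Hence $\mathit{next}(u)$ holds at $s$, and $\mathit{step}$ holds throughout $(s,\tau)$.
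\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bm}]
(a) Translate $\exists v\,\theta$ as $\F*_v\theta$, and translate $D$ by Lemma~\ref{lem:div}. By (R1), this expresses every first-order formula of $(\R,<,+,1,D)$ on rich signals, independently of the current time.

This structure defines $\N$ and multiplication. The positive integers are given by $D(1,\cdot)$, and on them $D$ is divisibility. The identity $\operatorname{lcm}(n,n+1)=n^2+n$ defines squaring, and hence multiplication of integers. If $p=a/b>0$ is in lowest terms, then $a$ is the least positive integer $u$ with $D(p,u)$, and $a+b$ is the least one with $D(p+1,u)$. So numerators and denominators are definable. This defines multiplication on $\Q$, and by density on $\R$.

If $\theta(v)$ is the translation of a definition of $A$, the required formula is $\mathbf{tt}\U_{\{1\}}*_v\theta(v)$.

(b) A Brownian path decomposes into $B_1$ and an independent remainder. By Fubini's theorem, $\{B_1\in A\}$ is measurable iff $A$ is Lebesgue measurable. By a theorem of G\"odel, there is a parameter-free $\Sigma^1_2$ definition of a set $A\subseteq\R$ that is not measurable if $V=L$ \cite[Ch.~5]{Mos}. Under Martin's axiom and the negation of the continuum hypothesis, every $\Sigma^1_2$ set is measurable \cite{MS}. Both hypotheses are consistent relative to ZFC. Apply (a) to this definition.

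(c) The sets definable with parameters in $(\R,+,\cdot,\N)$ are the projective sets \cite[\S37]{Kec}, so the argument for (a) gives one direction. Conversely, induction on formulas shows that STL$^*$ events are projective, and Wiener measure is Borel isomorphic to Lebesgue measure on $[0,1]$.
\end{proof}

\begin{example}\label{ex:one}
For a purpose-built process, one register and bounded operators suffice. Let $\pi\colon C\to C$ be the first component of a homeomorphism $C\to C\times C$, extended continuously to $[0,1]$. A $\Sigma^1_2$ subset of $C$ is obtained from an $F_\sigma$ set by quantifiers $\exists\forall$ over $C$, and an $F_\sigma$ set is the projection of a locally closed one. So every such set has the form
\[A=\{y:\exists v_1\in C\cap\pi^{-1}(y)\ \ \forall v_2\in C\cap\pi^{-1}(v_1)\ \ \exists v_3\in E\cap\pi^{-1}(v_2)\}\]
with $E\subseteq C$ locally closed. Let $Y\in C$ have the coin-tossing law, and let $s(t)$ be a triangle wave of period $2$ with range $[0,1]$. Take as coordinates $Y$, $s$, $\pi(s)$, and continuous functions of $s$ whose signs determine membership in $C$ and in $E$. Write $s^*$ for the frozen value of $s$, and bound all operators by $2$. Then
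\[\F\Big(s\in C\wedge\pi(s)=Y\wedge *\G\big(s\in C\wedge\pi(s)=s^*\to *\F(s\in E\wedge\pi(s)=s^*)\big)\Big)\]
holds iff $Y\in A$. Independence follows as in Theorem~\ref{thm:bm}(b). \qee
\end{example}

\section{Discussion}\label{sec:disc}

The closest earlier result is the measurability theorem of Ikeda, Yamagata and Kihara \cite{IYK}, whose reaching times we use in Lemma~\ref{lem:reach}. Theorem~\ref{thm:level} replaces completeness by an optimal bound that does not depend on the measure. Example~\ref{ex:wo} shows that the restrictions considered in \cite{LJMP} do not make the Boolean semantics Borel; we make no claim about the robust semantics studied there. Evaluating a formula relative to advice about its subformulas is a technique from the translation of LTL into automata by Esparza, K\v ret\'insk\'y and Sickert \cite{EKS}. Their advice is finite. Ours is countable, and the saving in Lemma~\ref{lem:free} comes from its positive occurrence at the instants where an until fails immediately. The coding of trees by well-orders and the diagonal argument in Lemma~\ref{lem:act} are classical \cite{Sel,Kec}.

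Section~\ref{sec:decide} uses the composition and condensation methods for linear orders \cite{She,CCP}. Critical pairs and Lemma~\ref{lem:cantor} are related in form to the equations with which Colcombet and Sreejith characterize logics on countable words \cite{CS}. Deciding Borelness through a forbidden pattern has a precedent for deterministic tree languages \cite{NW}. What is new here is the criterion for real time, and the reduction of a condition on uncountably many limit points to the three Borel tests of Lemma~\ref{lem:local}.

The results have limits. Theorem~\ref{thm:decide} does not cover time bounds, does not compute the exact level of a non-Borel event, and comes with no elementary bound on the running time. Theorem~\ref{thm:bm} uses several registers and unbounded time. We do not know whether the one-register, bounded logic can define a non-measurable event for Brownian motion itself.

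For probabilistic verification the picture is now as follows. Specifications that refer only to order and rational distances in time always have a probability after completion. For untimed specifications, an algorithm tells whether completion is needed. For specifications that compare values at different times, the existence of a probability is an assumption that has to be justified.

\end{document}
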